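# Sharp tower heights for zero–one $k$-laws in very sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large $l$ must be for $G(n,n^{-1-1/l})$ to obey the zero–one law for sentences of quantifier depth $k$. The known bounds were towers whose heights differed by about $\log^* k+7$. For first-order logic we show that the law fails for all $l\le T(k-1)$ and holds for all $l\ge T(k)$, where $T$ is the tower function and $k\ge 6$. For monadic second-order logic there are two thresholds. The first $l$ at which the law holds is a tower of $k$ twos topped by $k-2+o(1)$. The last $l$ at which it fails is a tower of $k+2$ twos topped by $k-2+o(1)$.

## 1. Introduction

Graphs are finite and simple. First-order (FO) formulas use equality and adjacency $\sim$. Monadic second-order (MSO) formulas may also quantify over vertex sets $X$, with atomic formulas $X(x)$. The *rank* of a formula is its quantifier depth, counting both kinds of quantifier.

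For either logic, *the $k$-law holds at $l$* if every sentence of rank at most $k$ has probability tending to $0$ or $1$ in $G(n,n^{-1-1/l})$. The numbers $1+1/l$, with $l$ a positive integer, are the only $\alpha>1$ for which $G(n,n^{-\alpha})$ fails the zero–one law [SS, OZ].

Put $\exp_0(x)=x$, $\exp_{j+1}(x)=2^{\exp_j(x)}$, $T(j)=\exp_j(1)$ and $\log^*x=\min\{j:T(j)\ge x\}$. Logarithms are binary. Let $E_k$ be the set of $l$ at which the $k$-law fails, and let
$$\lambda_k=\min\{l\ge1:l\notin E_k\},\qquad \Lambda_k=\max E_k .$$
A superscript indicates the logic.

### Previous results

Ostrovsky and Zhukovskii [OZ], building on Pikhurko, Spencer and Verbitsky [PSV], proved the following (see also [ZO] for the first-order case).

- For $k\ge7$, the FO $k$-law fails at every $l\le 2T(k-4)$.
- For $k\ge4$, the MSO $k$-law holds at every $l\ge T(k+3+\log^*(k+1))$.

The second bound is at least $\exp_{k+3}(k+1)$. Shefrukova [Sh] settled the FO case $k=3$ and showed that the FO $4$-law fails for $l\le40$ and for $l=72$. To my knowledge, the two bounds above are the best known for general $k$. They do not determine the tower height up to an additive constant for either logic, and they do not separate the logics.

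### New results

**Theorem 1.** For $k\ge6$, the FO $k$-law fails at every $l\le T(k-1)$ and holds at every $l\ge T(k)$. Moreover, there is a constant $\gamma\in[16,63013]$ such that both $\lambda_k^{\rm FO}$ and $\Lambda_k^{\rm FO}$ are $\exp_{k-4}(\gamma+o(1))$.

**Theorem 2.** As $k\to\infty$,
$$\lambda_k^{\rm MSO}=\exp_k(k-2+o(1)),\qquad |E_k^{\rm MSO}|=\exp_k(k-2+o(1)),$$
$$\Lambda_k^{\rm MSO}=\exp_{k+2}(k-2+o(1)).$$

Thus both halves of the theorem of [OZ] are improved, and the new bounds are sharp up to $o(1)$ at the top of the tower. For large $k$, the set $E_k^{\rm MSO}$ is far from an interval: its maximum is two exponentials above its size.

**Corollary 3.** Let $\kappa(l)$ be the least $k$ for which the $k$-law fails at $l$. Then
$$\kappa^{\rm FO}(l)\in\{\log^*l,\ \log^*l+1\}\quad\text{for }l>T(6),$$
$$\kappa^{\rm MSO}(l)=\log^*l-\log^*\log^*l+O(1).$$

*Proof.* The first statement follows directly from Theorem 1. For $k=\kappa^{\rm MSO}(l)$ we have $\lambda^{\rm MSO}_{k-1}\le l\le\Lambda^{\rm MSO}_k$. Theorem 2 gives $\log^*l=k+\log^*k+O(1)$, which implies the second statement. ∎

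### Methods

Counting types and shrinking trees is the method of [PSV, OZ]. Sparsity is also used to count types in [LPSXZ], in terms of quantifier blocks. Our local types are a variant of those in [GPPT, DMS]. Coding numbers by nested trees is standard [FG, PSV], and nested counters go back to Stockmeyer [St].

The main new construction is in Section 6. There each set quantifier does two jobs. It selects a child in a tree, which gains one exponential. It also supplies one bit of a colouring with almost $2^{k-2}$ colours, which the last two quantifiers read.

## 2. Preliminaries

The *rank-$r$ type* of a graph, possibly with marked vertices and sets, is its class under the relation $\equiv_r$ of satisfying the same formulas of rank at most $r$. We use the Ehrenfeucht game [L]. In particular, a rank-$(r+1)$ type is determined by the rank-$r$ types obtainable by marking one more vertex or, in MSO, one more set. We need three standard facts.

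**(P)** With probability tending to $1$, $G(n,n^{-1-1/l})$ is a forest whose components have at most $l+1$ vertices. For each tree of order at most $l$, the number of components isomorphic to it tends to infinity in probability. For the trees of order $l+1$, these numbers converge jointly to independent Poisson variables with positive means [ER, B].

**(A)** The relation $\equiv_r$ is respected by disjoint union, by adding an edge between marked vertices, and by forgetting a mark. This follows by combining Duplicator's strategies.

**(B)** For all $r,s$ there is $a=a(r,s)$ such that $aG\equiv_r(a+1)G$ for every graph $G$ with $s$ marked sets. Here $aG$ denotes $a$ disjoint copies of $G$.

To prove (B), use induction on $r$. If $a$ is large, then after a set move more than $a(r-1,s+1)$ copies have the same rank-$(r-1)$ type. Duplicator copies the move with one such copy added or omitted, and wins by (A) and induction. Vertex moves are handled in the same way.

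Let $F_l$ be the forest with $b$ copies of each tree of order at most $l$, where $b$ is sufficiently large in terms of $k$ alone.

**Lemma 4.** In either logic:

1. If $F_l\equiv_kF_{l+1}$, then the $k$-law holds at $l$.
2. Suppose a sentence of rank at most $k$ holds in a forest exactly when some component belongs to a class $\mathcal C$. If the least order of a tree in $\mathcal C$ is $l+1$, then the $k$-law fails at $l$.

*Proof.* By (P), with probability tending to $1$ the random graph is $F_l\sqcup H$, where the components of $H$ are trees of order at most $l+1$. In case 1, (A) and (B) give $F_l\sqcup H\equiv_kF_{l+1}\sqcup H\equiv_kF_{l+1}$. In case 2, (P) shows that the sentence has a limiting probability in $(0,1)$. ∎

## 3. First-order logic: the upper bound

### Local types

For a nonempty tuple $\bar v$ in a graph $G$, the *local type* $\operatorname{tp}_r(G,\bar v)$ consists of:

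- the table of distances between the entries of $\bar v$, with values above $2^r$ replaced by $\infty$;
- if $r\ge1$, the set $\{\operatorname{tp}_{r-1}(G,\bar vy): d(y,\bar v)\le2^{r-1}\}$.

Distances up to $2^r$ are definable in rank $r$, by halving. Hence each local type of rank $r$ is definable by an FO formula of rank $r$.

The local type of a rooted tree is that of its root. In rank $r$ it depends only on the vertices of depth less than $2^r$. A *branch* of a rooted tree consists of the root and the subtree of one child.

The following facts are proved by induction on $r$.

**(L1)** $\operatorname{tp}_r(G,\bar v)$ determines the local types of rank at most $r$ of all tuples formed from entries of $\bar v$.

Indeed, the distance tables show which extensions are allowed for the smaller tuple or rank.

**(L2)** If $d(\bar u,\bar v)>2^r$, then $\operatorname{tp}_r(G,\bar u\bar v)$ is determined by $\operatorname{tp}_r(G,\bar u)$ and $\operatorname{tp}_r(G,\bar v)$.

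Indeed, a vertex within distance $2^{r-1}$ of one tuple has distance greater than $2^{r-1}$ from the other.

**(L3)** If $G$ is obtained from disjoint $(G_1,\bar u)$ and $(G_2,\bar v)$ by identifying specified entries of $\bar u$ and $\bar v$, one from each, then $\operatorname{tp}_r(G,\bar u\bar v)$ is determined by $\operatorname{tp}_r(G_1,\bar u)$ and $\operatorname{tp}_r(G_2,\bar v)$.

Indeed, distances between the parts add at the identified vertex. Also, a vertex is an allowed extension in $G$ exactly when it is one in its own part.

**(L4)** The rank-$r$ local type of a rooted tree is determined by the numbers of its branches of each rank-$r$ local type, capped at $r$.

Indeed, answer a move in a branch by a move in a branch of the same type. The remaining branches have equal counts capped at $r-1$, so induction and (L3) apply. A move at the root is covered by induction directly.

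### Counting

Let $t_r$ be the number of rank-$r$ local types of rooted trees. Let $p_r$ be the number of types $\operatorname{tp}_r(R,v,y)$, where $R$ is a tree and $1\le d(v,y)\le2^r$.

By (L1) and (L3), such a pair type is determined by the local types of the trees hanging at the vertices of the $v$–$y$ path. Hence, for $r\ge1$,
$$t_{r+1}\le2^{p_r},\qquad p_r\le\sum_{d=1}^{2^r}t_r^{d+1}\le2t_r^{2^r+1}.\tag{1}$$

Write $[R_1,\dots,R_s]$ for the rooted tree with child subtrees $R_1,\dots,R_s$. Put $Y_1=[\,]$, $Y_2=[Y_1]$, $Y_3=[Y_2]$ and $Y_4=[Y_1,Y_2]$.

A rank-2 local type records exactly the number of children capped at $2$, and whether there is a leaf child, a leaf grandchild, and a non-leaf grandchild. There are twelve feasible combinations, so $t_2=12$. Their smallest representatives are:

| Trees | Orders |
|---|---|
| $Y_1$ | 1 |
| $[Y_1],[Y_2],[Y_3],[Y_4]$ | 2, 3, 4, 5 |
| $[Y_1,Y_1],[Y_1,Y_2],[Y_1,Y_3],[Y_1,Y_4]$ | 3, 4, 5, 6 |
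| $[Y_2,Y_2],[Y_2,Y_3],[Y_3,Y_3]$ | 5, 6, 7 |

**Lemma 5.** For $r\ge4$, we have $4^{r+2}\log t_r\le\exp_{r-3}(63013)$.

*Proof.* We first bound $t_3$. Consider a path $v=u_0,\dots,u_d=y$ with $1\le d\le4$. Split the tree into the trees hanging at $v$ and at $y$, and a middle part $M$ in which $v$ and $y$ are leaves.

A vertex $z\in M$ within distance $2$ of $\{v,y\}$ is on the path or is adjacent to $u_1$ or $u_{d-1}$. The type $\operatorname{tp}_1(M,v,y,z)$ is determined by $d$, by this position of $z$, and by whether $z$ has a neighbour off the path.

So $\operatorname{tp}_2(M,v,y)$ is determined by $d$ and the following data:

- for $d\ge2$, whether each of $u_1,u_{d-1}$ has a leaf neighbour off the path, and whether it has a non-leaf one;
- for $d=4$, whether $u_2$ has a neighbour off the path.

This gives at most $1+4+16+32=53$ possibilities.

The tree hanging at $v$ is a single vertex if $\deg v=1$, and has one of the other $11$ types if $\deg v\ge2$. By (L3),
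$$t_3\le1+2^{12\cdot53}+2^{11\cdot12\cdot53}<2^{7000}.$$
Now (1) gives $\log t_4\le2t_3^9\le2^{63001}$, which proves the case $r=4$. The induction step is
$$4^{r+3}\log t_{r+1}\le2^{\,2r+7+(2^r+1)\log t_r}\le2^{\,4^{r+2}\log t_r}.\qquad∎$$

**Lemma 6.** For $r\ge3$, every rank-$r$ local type of rooted trees has a representative of order at most $t_{r-1}^{4^r}$.

*Proof.* Let $(R,v)$ be a smallest representative. Its depth is less than $2^r$.

A *pattern* of a branch $B$ is a type $\operatorname{tp}_{r-1}(B,v,y)$ with $1\le d(v,y)\le2^{r-1}$. Every branch has a pattern, and each of its patterns determines its rank-$(r-1)$ local type. For each pattern, select $r$ branches having it, or all such branches if there are fewer. Let $R'$ consist of $v$ and the selected branches.

Then $R$ and $R'$ have the same patterns. They also have the same numbers of branches of each rank-$(r-1)$ local type, capped at $r$. Given a move $y\ne v$ in a branch of one tree, choose a branch and vertex with the same pattern in the other. After these two branches are removed, the remaining trees have the same rank-$(r-1)$ local type by (L4). By (L3), the two pair types agree. The move $y=v$ is covered by (L4). Thus $\operatorname{tp}_r(R',v)=\operatorname{tp}_r(R,v)$.

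By minimality, $v$ has at most $rp_{r-1}$ children. By (1), this is at most $D:=t_{r-1}^{2^r}$. By (L3), the subtree of every vertex of $R$ is also a smallest representative of its own type. So every vertex has at most $D$ children, and $|R|\le D^{2^r}$. ∎

Let $k\ge6$ and $l\ge t_{k-2}^{4^{k-1}}$. By Lemma 6, each rank-$(k-1)$ local type of rooted trees occurs in at least $k$ components of both $F_l$ and $F_{l+1}$.

In the $k$-round game on these forests, Duplicator keeps the rank-$(k-i)$ local types of the chosen tuples equal after round $i$. If Spoiler's $i$th vertex is within distance $2^{k-i}$ of an earlier one, the definition of local type supplies an answer. Otherwise she chooses a vertex of the same local type in an unused component, and (L2) applies. So she wins, and Lemmas 4 and 5 give
$$\Lambda_k^{\rm FO}<t_{k-2}^{4^{k-1}}\le\exp_{k-4}(63013)<\exp_{k-4}(65536)=T(k).\tag{2}$$

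Let $\gamma\ge0$ be least such that $t_r\le\exp_{r-2}(\gamma)$ for all $r\ge4$. Lemma 5 gives $\gamma\le63013$. By (2), $\log\log\Lambda_k^{\rm FO}\le2k+\exp_{k-6}(\gamma)$. Therefore
$$\Lambda_k^{\rm FO}\le\exp_{k-4}(\gamma+o(1)).\tag{3}$$

## 4. First-order logic: the lower bound

A class $P$ of rooted trees is *$r$-definable* if some FO formula $\theta(z)$ of rank at most $r$ holds in a forest exactly when the component of $z$, rooted at $z$, belongs to $P$. The *weight* of a nonempty class is the least order of a member. Applying Lemma 4 to $\exists z\,\theta(z)$ gives:

$$\text{a $(k-1)$-definable class of weight $l+1$ makes the FO $k$-law fail at $l$.}\tag{4}$$

If $P$ is $r$-definable with $r\ge1$, then "some child subtree is in $P$" and "some grandchild subtree is in $P$" are $(r+1)$-definable. To see this, quantify over a vertex $y$ at distance $1$ or $2$ from $z$. Then restrict all quantifiers of $\theta(y)$ to the vertices different from $z$, or not adjacent to $z$, respectively.

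An *$r$-family* is a family of disjoint nonempty $r$-definable classes. Let $P_0,\dots,P_{s-1}$ be one, with weights $w_i$. For $S\subseteq\{0,\dots,s-1\}$, let $P_S$ consist of the trees for which
$$\{i:\text{some child subtree is in }P_i\}=S.$$
These $2^s$ classes form an $(r+1)$-family, the *power family*. The weight of $P_S$ is $1+\sum_{i\in S}w_i$.

Call a family *complete* if the subset sums of its weights include every integer from $0$ to the total weight. This holds if, in increasing order, each weight is at most one more than the sum of its predecessors. If a family of size $s$ is complete, the weights of its power family fill an initial interval containing $1,\dots,s+1$. In particular, the power family is again complete.

**Lemma 7.** For $r\ge3$ there is a complete $r$-family of size at least $T(r+1)$.

*Proof.* By taking power families, it suffices to treat $r=3$.

The twelve rank-2 local types form a complete 2-family of total weight $51$. So there are 3-definable classes of every weight from $1$ to $52$.

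Among the twelve trees in the table, let $\mathcal A$ be the eight whose root does not have exactly one child. Let $\mathcal B$ be the eight other than $Y_1,\dots,Y_4$. For $S\subseteq\mathcal A$ and $S'\subseteq\mathcal B$, form the tree with child subtrees $R$ for $R\in S$ and $[R]$ for $R\in S'$. Its order is at most $1+8\cdot7+8\cdot8=121$.

The rank-2 local types of its child subtrees determine $S$, and those of its grandchild subtrees determine $S'$. So these $2^{16}$ trees are pairwise separated by 3-definable classes.

Take all inclusion-minimal nonempty 3-definable classes of weight at most $121$. There are at least $2^{16}=T(4)$ of them, and their weights include $1,\dots,52$. Since $1+\dots+52>121$, this family is complete. ∎

Apply (4) to the power family of the family in Lemma 7 with $r=k-2$. The FO $k$-law fails at every $l\le T(k-1)$. Together with (2), this proves the first assertion of Theorem 1. Together with (3), it gives $\gamma\ge16$.

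For the second assertion, fix $\varepsilon\in(0,1)$ and choose $s\ge4$ with $t_s>\exp_{s-2}(\gamma-\varepsilon)$. Start with the $s$-family of all $t_s$ local types, and let $W$ bound its weights. Take power families repeatedly, giving $P_S$ the number $\sum_{j\in S}2^j$. Since
$$1+\sum_{j\in S}W(j+1)\le W\Bigl(1+\sum_{j\in S}2^j\Bigr),\tag{5}$$
class number $i$ always has weight at most $W(i+1)$.

Let $w_1\le w_2\le\cdots$ be the weights of the minimal nonempty $(k-2)$-definable classes. We have shown that $w_i\le Wi$ for $i\le M:=\exp_{k-2-s}(t_s)$. Let $C$ be the number of rooted trees of order less than $2W$. For $2C+2\le i\le M$,
$$\sum_{j<i}w_j\ge2W(i-1-C)\ge Wi\ge w_i .$$
For large $k$, Lemma 7 shows that all weights up to $2C+2$ occur, so $w_i\le i$ for $i<2C+2$.

Thus the first $M$ classes form a complete family. Applying (4) to its power family gives $\lambda_k^{\rm FO}>M\ge\exp_{k-4}(\gamma-\varepsilon)$. With (3), this proves Theorem 1. ∎

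## 5. Monadic logic: the upper bounds

From now on, types are MSO types. For $2\le r\le k$, let $f_r$ be the maximum number of rank-$r$ types of forests with $s$ marked sets and $t$ marked vertices, taken over
$$s\le k-r,\qquad s+t\le k-r+1.$$

**Lemma 8.** Uniformly in $r$, we have $4f_r\le\exp_r(2^{k-2}+O(k^2))$.

*Proof.* Since $f_{r+1}\le2^{2f_r}$, we have $4f_{r+1}\le2^{4f_r}$. It therefore suffices to treat $r=2$.

The *colour* of a vertex records its membership in the marked sets and its equalities and adjacencies with the marked vertices. There are at most $C=4^k$ colours. A rank-1 type is determined by the colours that occur.

Consequently, the rank-1 types obtainable by one set move are determined by the sizes of the colour classes, capped at $2$. There are at most $3^C$ possibilities for these sizes.

The rank-1 type obtained by marking a vertex $x$ is determined by a triple: the colour of $x$, the set of colours of its neighbours, and the set of colours outside its closed neighbourhood $N[x]$.

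Call $x$ *exceptional* if it is marked or if $N[x]$ contains a whole colour class of size at least $2$. In a forest, two distinct closed neighbourhoods share at most two vertices. So there are at most $2C+t$ exceptional vertices, and at most $(C4^C+1)^{2C+t}=\exp_2(O(k))$ possibilities for their set of triples.

For any other $x$, the third entry of the triple is determined by the first two and the capped class sizes. Also, $x$ has at most one neighbour in $N[a]$ for each marked vertex $a$. Its remaining neighbours have colours from a fixed set of size $2^s$. So the first two entries have at most
$$C\,(C+1)^t\,2^{2^s}\le2^{\,2^{k-2}+O(k^2)}$$
possible values. Counting subsets of these values and multiplying the three bounds proves the lemma. ∎

**Proposition 9.** $\Lambda_k^{\rm MSO}<2^{f_k}$ and $|E_k^{\rm MSO}|\le4f_{k-1}$.

*Proof.* Every rooted tree is built from single vertices by one binary operation: attach the root of one tree as a new child of the root of another. By (A), this operation respects rank-$k$ types.

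Take an expression for a smallest rooted tree of a given type. No subexpression has the same type as one of its own proper subexpressions, since replacing the former by the latter would shrink the tree. So the expression has height less than $f_k$, and the tree has at most $2^{f_k}$ vertices.

For $l\ge2^{f_k}$, every tree of order $l+1$ is therefore equivalent to a smaller tree. Then $F_l\equiv_kF_{l+1}$ by (A) and (B), and Lemma 4 gives the first claim.

For the second claim, let $S_l$ be the set of rank-$(k-1)$ types obtained from $F_l$ by marking one set or one vertex. At most $2f_{k-1}$ types are involved. We show that for each such type $\tau$, the set $\{l:\tau\in S_l\}$ is an interval.

Suppose $l_1<l_2<l_3$, and both $(F_{l_1},X)$ and $(F_{l_3},X')$ have type $\tau$. Let $R$ be a tree of order at most $l_3$. Since $b$ is large, at least $a(k-1,1)$ copies of $R$ in $(F_{l_3},X')$ have a common type $\sigma_R$. By (A) and (B), adding a component of type $\sigma_R$ to any structure of type $\tau$ leaves its type unchanged.

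Extend $X$ to $F_{l_2}$ by giving each additional component $R$ the type $\sigma_R$. This shows that $\tau\in S_{l_2}$. For a marked vertex, use the same argument with unmarked copies of $R$.

Hence $S_l\ne S_{l+1}$ for at most $4f_{k-1}$ values of $l$. For every other $l$ we have $F_l\equiv_kF_{l+1}$, so the law holds. ∎

Since $\lambda_k\le|E_k|+1$, Lemma 8 and Proposition 9 give all the upper bounds in Theorem 2.

## 6. Monadic logic: the lower bounds

Let $m=k-2$ be large, and put $h=\lceil m/2\rceil$ and $I=\{3,\dots,h\}$.

Call a formula *cheap* if its rank is $O(\log m)$, with an absolute constant. Its length is irrelevant. Cheapness is preserved by arbitrary Boolean combinations and by a bounded number of quantifications.

In forests, "$u$ and $v$ are in the same component" and "$u$ is on the path from $v$ to $v'$" have bounded MSO rank. For $c\le m^7$ and cheap $\theta$, the statements "$d(u,v)=c$" and "exactly $c$ vertices satisfy $\theta$" are cheap by repeated halving. For the latter, each set quantifier splits the vertices being counted into two nearly equal parts.

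### 6.1 Gadgets and codes

Introduce $2m+1$ *roles*: $*$, $L_1,\dots,L_m$ and $Q_1,\dots,Q_m$. Give each role $\rho$ a word $c(\rho)\in\{0,1\}^m$ supported on $I$, so that $c(*)=0$ and distinct words differ in at least three places. For example, number the roles in binary and repeat each digit three times.

A vector in $\{0,1\}^m$ is *admissible* if it differs from every $c(\rho)$ in at least two coordinates of $I$. The number $A$ of admissible vectors satisfies
$$2^m\ge A\ge2^m\bigl(1-(2m+1)(h-1)2^{2-h}\bigr)=(1-o(1))2^m.\tag{6}$$
Number them $0,\dots,A-1$. *Gadgets* are the following rooted trees.

- A *level-0 gadget* is given by an admissible vector $a$. Its root, called an *atom*, has one pendant path with $i$ further vertices for each $i$ with $a_i=1$. Its *value* is the number of $a$.
- For $j\ge1$, a *level-$j$ gadget* is a rooted tree whose child subtrees are level-$(j-1)$ gadgets, at most one of them a single vertex. Its value is $\sum2^s$, summed over the distinct values $s$ of these subtrees.

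The level-$m$ values are $0,\dots,N-1$, where
$$N=\exp_m(A).$$
At this level, only the single vertex has value $0$. Let $w(i)$ be the least order of a level-$m$ gadget of value $i$. Level-0 gadgets have at most $m^2$ vertices, so (5) gives
$$w(i)\le m^2(i+1).\tag{7}$$

A *scaffold* is a rooted tree in which every vertex $v$ has a value $\operatorname{val}(v)\in\{1,\dots,N-1\}$ and an integer *tag*. The root's tag is at least $8$, and the other tags lie in $\{2,\dots,7\}$.

A *code* of a scaffold is an unrooted, unlabelled tree obtained as follows. Attach $\operatorname{tag}(v)$ new leaves to each $v$. Also join $v$ to the root $g(v)$ of a new level-$m$ gadget of value $\operatorname{val}(v)$.

A code determines its scaffold, because the scaffold vertices are exactly the vertices with at least two leaf neighbours. In an arbitrary tree, let $H$ be the set of such vertices. The tree is a code exactly when:

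- $H$ is connected, and exactly one of its vertices has at least eight leaf neighbours;
- every vertex of $H$ has exactly one non-leaf neighbour outside $H$;
- every vertex $u$ at distance $m+1$ from $H$ is the root of a level-0 gadget formed by its descendants.

The last condition says that the proper descendants of $u$ form paths of distinct lengths at most $m$, and that these lengths form the support of an admissible vector.

So being a code component is cheap. Within such a component, the following are also cheap: the scaffold and its child relation, the map $g$, each tag up to $m^7$, each gadget level, each pendant path length, and each coordinate of an atom's vector.

### 6.2 Reading a value in rank $m$

**Lemma 10.** Let $\pi(z,X_1,X_2)$ be cheap and let $0\le s<N$. There is a formula $\Phi(X_1,X_2)$ of rank at most $m$ with the following property.

Suppose that, in a forest, $\pi$ defines a single vertex $p=g(v)$ of a code component. Let $U$ be the gadget rooted at $p$. Suppose also that, for $i=1,2$, an atom of $U$ with vector $a$ lies in $X_i$ exactly when $a_i=1$. Then $\Phi$ holds exactly when $U$ has value $s$.

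*Proof.* Give a role to every vertex of the forest other than the atoms of $U$:

- the level-$j$ vertices of $U$ have role $L_j$, for $1\le j\le m$;
- on a pendant path of length $i$ at an atom of $U$, the vertex next to the atom has role $Q_i$;
- all other vertices have role $*$.

Let $\beta(u)$ be the vector of $u$ if $u$ is an atom of $U$, and the word of its role otherwise. Put $B_i=\{u:\beta(u)_i=1\}$. Each $B_i$ is cheaply definable from $X_1,X_2$.

Put $p_2=p$. For $i\le m$, call $X_3,\dots,X_i$ *legal* if
$$X_j=B_j\mathbin{\triangle}\{p_j\},\quad\text{where $p_j$ is a child of $p_{j-1}$}\qquad(3\le j\le i).$$
Then $p_j$ has level $m+2-j\ge2$.

**Claim.** Given that $X_3,\dots,X_{i-1}$ is legal, the legality of $X_3,\dots,X_i$ is expressed by a formula $\operatorname{Legal}_i$ of rank at most $m+2-i$.

For $i\le h$, legality is cheap, while $m+2-i\ge m/2$. So the claim holds for large $m$.

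Now let $i>h$. The vertices $p_j$ are distinct and are not atoms. Thus, on the coordinates in $I$, the membership vector of any vertex $u$ differs from $\beta(u)$ in at most one place. For an atom of $U$ it does not differ at all.

It follows that $u$ has role $\rho$ exactly when its membership vector on $I$ is within Hamming distance $1$ of $c(\rho)$. So each role, and being an atom of $U$, is quantifier-free definable from $X_3,\dots,X_h$. Each chosen $p_j$ with $j\ge3$ is also quantifier-free definable. It is the vertex of role $L_{m+2-j}$ whose membership in $X_j$ disagrees with the word of that role.

Since $i\notin I$, the set $X_i$ is a legal continuation exactly when:

1. a vertex not of role $L_{m+2-i}$ lies in $X_i$ if and only if it is an atom of $U$ with a neighbour of role $Q_i$;
2. exactly one vertex of role $L_{m+2-i}$ lies in $X_i$;
3. that vertex is adjacent to $p_{i-1}$.

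Each condition has rank $2\le m+2-i$. This proves the claim.

We now construct formulas $\Phi_i^s$ of rank at most $m+2-i$, for $i=m,m-1,\dots,2$. For legal $X_3,\dots,X_i$, the formula $\Phi_i^s$ will say that the gadget at $p_i$ has value $s$.

Suppose first that $i=m$. Every atom of $U$ now has membership vector equal to its own vector. So "$y$ is an atom of $U$ with a given value" is quantifier-free. Hence "$x$ has role $L_1$ and a given value" has rank $1$. The statement "$x\sim p_m$" also has rank $1$. One more quantifier specifies which values occur among the children of $p_m$. This gives $\Phi_m^s$, of rank $2$.

For $3\le i\le m$, the formula
$$\exists X_i\,(\operatorname{Legal}_i\wedge\Phi_i^{t})$$
says that $p_{i-1}$ has a child of value $t$. Its rank is at most $m+3-i$. Let $\Phi_{i-1}^s$ be the conjunction, over all possible $t$, of these formulas or their negations, according to the binary digits of $s$.

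Finally, take $\Phi=\Phi_2^s$. ∎

### 6.3 The first two quantifiers

Call a class of scaffolds *simple* if it is defined by a condition
$$\forall x,x'\ \exists y,y'\ \chi(x,x',y,y'),$$
where $\chi$ is a Boolean combination, of any length, of:

- statements $\operatorname{val}(z)=s$ with $z\in\{x,x',y,y'\}$;
- MSO formulas of rank $O(1)$ in the child relation and the predicates "the tag is $c$", for $c\le m^7$.

**Lemma 11.** If the smallest code of a scaffold in a simple class has $l+1$ vertices, then the MSO $k$-law fails at $l$.

*Proof.* For scaffold vertices $u,u'$ of a code $K$, and for $i=1,2$, put
$$Z_i(u,u')=\{u,g(u')\}\cup\{\text{atoms of $K$ whose vector has $i$th coordinate }1\}.$$
Being a set of this form is cheap, and $K,u,u'$ are cheaply definable from the set. Let $\Psi(X_1,X_2)$ say:

> $X_2=Z_2(y,y')$ for scaffold vertices $y,y'$ of some code component $K$. Moreover, if $X_1\cap K=Z_1(x,x')$ for scaffold vertices $x,x'$ of $K$, then $\chi(x,x',y,y')$ holds.

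Everything here is cheap except the value statements in $\chi$. These matter only when both sets have the stated form, and then Lemma 10 expresses them in rank $m$. Thus $\Psi$ is a Boolean combination of formulas of rank at most $m$. So $\forall X_1\exists X_2\,\Psi$ has rank at most $k$.

Suppose some component $K$ of a forest codes a scaffold in the class. Then every $X_1$ has an answer $X_2\subseteq K$, so the sentence holds.

Suppose no component does. In each code component, choose a pair $x,x'$ that has no witnesses $y,y'$. Let $X_1$ be the union of the corresponding sets $Z_1(x,x')$. Then no $X_2$ satisfies $\Psi$, so the sentence fails.

Lemma 4 now applies. ∎

### 6.4 Failure at every $l\le2^N$

**Proposition 12.** For large $k$, the MSO $k$-law fails at every $l\le2^N$.

*Proof.* By Theorem 1 we may assume $l\ge2m^6$. Define
$$d_0=0,\qquad d_i=2d_{i-1}+3+w(i)\quad(1\le i<N).$$
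Then $d_i\ge2^{i+1}$ for $i\ge1$. Put $i_0=\lceil3\log m\rceil$. For large $m$, (7) gives $d_{i_0}\le m^6$, and $d_i\le3d_{i-1}$ for all $i>i_0$.

The number $l-8-w(1)$ lies between $d_{i_0}$ and $d_{N-1}$. The greedy algorithm therefore gives
$$l-8-w(1)=r+\sum_{i=i_0}^{e}c_id_i,$$
with $0\le r<m^6$, $e<N$, $c_i\in\{0,1,2\}$ and $c_e\ge1$. Put $c_i=0$ for all other $i$. Consider the scaffolds in which:

1. the root has tag $8+r$ and value $1$, and all other tags are $2$;
2. every non-root vertex of value $i\ge2$ has at least two children of value $i-1$;
3. for each $i$, the root has at least $c_i$ children of value $i$.

This class is simple. Condition 1 needs no witnesses. When $x$ is not the root, use $y,y'$ to witness condition 2 at $x$. When $x=x'$ is the root, use them for condition 3 with $i=e$. When $x$ is the root and $x'$ is not, use them for condition 3 with $i=\operatorname{val}(x')$. This checks all of condition 3, because a child of value $e$ forces every smaller positive value to occur at a non-root vertex.

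A non-root vertex of value $i$, together with its descendants and their attachments, contributes at least $d_i$ vertices to a code. Equality is attainable. So the smallest code has order
$$1+(8+r)+w(1)+\sum_i c_id_i=l+1.$$
Apply Lemma 11. ∎

### 6.5 A failure two exponentials higher

**Proposition 13.** For large $k$, the MSO $k$-law fails at some $l\ge\exp_3(N-1)$.

*Proof.* We use tags to give each scaffold vertex a *sort* in $\{1,2,3\}$, and each vertex of sort 1 or 2 a *bit*. Tags $2,3$ denote sort 1 with bits $0,1$. Tags $4,5$ denote sort 2 with bits $0,1$. Tags $6,8$ denote sort 3. No other tags are allowed.

Impose the following shape conditions, which have bounded rank:

- a vertex of sort $j\ge2$ has exactly one child of sort $j-1$;
- all other children of any vertex have that vertex's own sort;
- a vertex of sort 1 or 2 has at most one child of its own sort;
- a vertex of sort 3 has zero or two children of its own sort.

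The *digits* of a vertex $u$ of sort $j\ge2$ are the vertices of the maximal descending path of sort $j-1$ that starts at a child of $u$. The *index* of $u$ is the binary number formed by their bits, least significant first. The index of a vertex $u$ of sort 1 is $\operatorname{val}(u)-1$.

Put $n_1=N-1$, $n_2=2^{n_1}$ and $n_3=2^{n_2}$. For $j=1,2,3$, impose the following condition.

**$(C_j)$** A vertex of sort $j$ has index $0$ if it has no parent of sort $j$. It has index $n_j-1$ if it has no child of sort $j$. Each of its children of sort $j$ has index one greater than its own.

Such scaffolds exist. For sorts 1 and 2, use paths with $n_1$ and $n_2$ vertices. For sort 3, use a complete binary tree with $n_3$ levels. Then choose bits and values so that each index equals the vertex's depth within its path or tree.

Conversely, $(C_3)$ forces the sort-3 vertices to form a complete binary tree with $n_3$ levels. So every code has at least $3(2^{n_3}-1)>2^{n_3}=\exp_3(N-1)$ vertices. By Lemma 11, it remains to show that the class is simple.

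Condition $(C_1)$ is a universal condition on $x,x'$ of the allowed form.

Let $j\in\{2,3\}$ and assume $(C_{j-1})$. Then every vertex of sort $j$ has exactly $n_{j-1}$ digits, with indices $0,\dots,n_{j-1}-1$ in order. Call a pair $(x,x')$ of sort $j-1$ a *conflict* if:

- $x$ is a digit of some $u$, and $x'$ is a digit of a sort-$j$ child of $u$; and
- $\operatorname{bit}(x')\not\equiv\operatorname{bit}(x)+\delta\pmod2$, where $\delta=1$ if all digits of $u$ before $x$ have bit $1$, and $\delta=0$ otherwise.

Being a conflict has bounded MSO rank and does not involve values. By the rule for adding one in binary, $(C_j)$ is equivalent to the conjunction of three statements:

1. A vertex of sort $j$ with no parent of sort $j$ has only zero digits.
2. A vertex of sort $j$ has no child of sort $j$ exactly when all its digits are ones.
3. The two vertices of every conflict of sort $j-1$ have different indices.

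Statements 1 and 2 have bounded rank and do not involve values. For $j=2$, statement 3 says that $\operatorname{val}(x)\ne\operatorname{val}(x')$ for every conflict $(x,x')$ of sort 1. For $j=3$, given $(C_1)$, it says that for every conflict $(x,x')$ of sort 2 there are digits $y$ of $x$ and $y'$ of $x'$ with equal values and different bits.

Equality of values is a Boolean combination of the allowed value statements. Only the last requirement uses $y,y'$. Hence the conjunction of all the conditions defines a simple class. ∎

### 6.6 Proof of Theorem 2

By (6), both $\log A$ and $\log(A-1)$ are $k-2+o(1)$. Recall that $N=\exp_{k-2}(A)$. Proposition 12 gives
$$\lambda_k^{\rm MSO},\ |E_k^{\rm MSO}|\ \ge\ 2^N=\exp_k(k-2+o(1)).$$
Proposition 13 gives
$$\Lambda_k^{\rm MSO}\ge\exp_3(N-1)\ge\exp_{k+1}(A-1)=\exp_{k+2}(k-2+o(1)).$$
These match the upper bounds of Section 5. ∎
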